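\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
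\newcommand{\bZ}{\mathbf Z}
\newcommand{\bOm}{\boldsymbol\Omega}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bGa}{\boldsymbol\Gamma}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\smin}{\sigma_{\min}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}

\title{Quasi-optimal time integration of symmetric and anti-symmetric\\ low-rank matrices and Tucker tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomized integrator is given that approximates the (anti-)symmetric solution of a matrix or tensor differential equation by (anti-)symmetric matrices or Tucker tensors of prescribed rank $r$. For a Lipschitz-continuous vector field and a solution with $p+1$ continuous time derivatives, its root-mean-square error is $O(\delta+\eta+h^{p+1/2})$. Here $\delta$ is the initial error, $h$ is the step size, and $\eta$ is the error of the best rank-$r$ approximation to the exact solution. The vector field need not be nearly tangential to the low-rank manifold, and the constants are independent of singular values, of the rank and of the mode size. The integrator evaluates the vector field $O(1/h)$ times, always at rank at most $r$, and stores $O(\log(1/h))$ sketches. Each of the three error terms is optimal up to a constant, and no deterministic method that accesses the vector field through products with slim matrices satisfies such a bound. The error analysis extends to Schr\"odinger and parabolic equations with a stiff one-body part.
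\end{abstract}

\section{Introduction}

In this paper we construct a structure-preserving low-rank integrator whose error is controlled by the best low-rank approximation of the exact solution. We treat symmetric and skew-symmetric matrices, as they arise from Lyapunov and Riccati equations, and symmetric and anti-symmetric Tucker tensors, which describe bosons and fermions.

Our starting point is the integrator of Ceruti and Lubich \cite{CL}, which builds on dynamical low-rank approximation \cite{KL} and on the projector-splitting integrator \cite{LO,KLW}. Their main theorem bounds the error by
\begin{equation}\label{old}
c_0\delta+c_1\varepsilon+c_2h,
\end{equation}
uniformly in the singular values. Here $\delta$ is the initial error, $h$ is the step size, and $\varepsilon$ bounds the component of the vector field normal to the rank-$r$ manifold, at all points of the manifold near the solution. We prove the root-mean-square error bound
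\begin{equation}\label{new}
c_0\delta+c_1\eta+c_2h^{p+1/2},
\end{equation}
where $p\ge1$ is arbitrary for smooth solutions and $\eta$ is the largest distance of the exact solution from the rank-$r$ set. Nothing is assumed about the normal component. Whenever \eqref{old} holds, we have $\eta=O(\delta+\varepsilon)$, whereas $\eta$ can be arbitrarily small while $\varepsilon\ge1$.

The order in \eqref{old} has been raised in many works. For matrices there are projected Runge--Kutta methods \cite{KV}, basis-update and Galerkin integrators with augmented bases of order two \cite{CEKL} and of arbitrary order \cite{NR,HKS}, and high-order methods without augmentation \cite{ZH,Z}. For Tucker tensors and tree tensor networks, order two is proved in \cite{KS}. All these bounds contain $\varepsilon$. The randomized Runge--Kutta methods of Lam, Ceruti and Kressner \cite{LCK}, which are algorithmically closest to ours, draw new sketches in every stage. Their analysis uses the weaker hypothesis that the flow moves every rank-$r$ matrix by only $O(h\varepsilon)$ off the manifold in time $h$. This is still a condition on the flow and not just on the solution.

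Guarantees in terms of best approximations are known for certain deterministic rank-adaptive methods: space-time methods for parabolic problems \cite{BF}, and thresholded fixed-point iterations for linear Schr\"odinger-type problems \cite{BDS,BJSV}. For nonlinear matrix equations whose right-hand side increases ranks by a bounded factor, Dolbeault, Sachsenmaier and Zoccolan \cite{DSZ} obtain arbitrary order with ranks that are optimal up to a factor $O(1/h)$, and they show that this factor is necessary for their scheme. In \eqref{new} there is no loss in the rank, the work is proportional to the number of steps, and the storage has an extra factor $O(\log(1/h))$. On the other hand, our rank is prescribed rather than adapted.

The integrator avoids the accumulation of truncation errors by never restarting from a truncated value. It accumulates a fixed linear sketch of the integral of the vector field over the whole time interval. If approximations reconstructed from this sketch were fed back into it, the independence on which sketching relies would be lost. We therefore run a Picard iteration with an independent sketch for each iterate. Halving the step size from one iterate to the next keeps the total work below twice that of the last iterate, and all iterates advance together in one pass through time.

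The ingredients have precedents. Reconstruction from linear sketches is taken from \cite{TYUC} for matrices and adapted from \cite{SGLTU,HINRS} for tensors. Independent sketches are used against feedback in streaming algorithms \cite{BJWY}. Coarse-to-fine iteration is familiar from cascadic multigrid \cite{BD}, and Picard iterates of graded accuracy appear in \cite{EHJK}. The extra half order comes from the classical Monte Carlo correction of an interpolatory quadrature \cite{Ba,HM,Da}. Our contribution is an integrator built from these ideas, together with the bound \eqref{new}.

Section~\ref{sec:recap} recalls the known error bound and the matrix sketch. Section~\ref{sec:mat} presents and analyses the integrator for (skew-)symmetric matrices, and Section~\ref{sec:ten} does so for (anti-)symmetric tensors. Section~\ref{sec:stiff} treats stiff problems. Section~\ref{sec:low} shows that \eqref{new} is optimal and that randomization is needed. The paper is theoretical: the constants are not optimized, and we report no numerical experiments.

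Matrices are written in boldface and tensors in italics. The norm $\|\cdot\|$ is the Euclidean norm of the entries, and $\|X\|_{L^q}=(\E\|X\|^q)^{1/q}$ for random $X$. Non-unique decompositions are fixed by an arbitrary measurable rule.

\section{Matrices: recap of the robust error bound and of approximation from sketches}\label{sec:recap}

Let $\cV$ be the space of symmetric, or of skew-symmetric, real $n\times n$ matrices, and let $\cM_r$ be the set of its elements of rank at most $r$. For a continuous function $\bF:[0,T]\times\cV\to\cV$ we consider
\begin{equation}\label{ode}
\dot\bA(t)=\bF(t,\bA(t)),\qquad \bA(0)=\bA_0,\qquad 0\le t\le T .
\end{equation}
The best error that approximations in $\cM_r$ can achieve uniformly in time is
\begin{equation}\label{eta}
\eta=\max_{0\le t\le T}\dist(\bA(t),\cM_r).
\end{equation}

Theorems 4 and 6 of \cite{CL} give the bound \eqref{old}, for matrices and tensors respectively, under three conditions. The function $\bF$ is bounded and Lipschitz-continuous, its normal component is at most $\varepsilon$ at all rank-$r$ points in a neighbourhood of the solution, and the initial error is at most $\delta$. The numerical solution lies in $\cM_r$, so letting $h\to0$ in \eqref{old} shows that
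\begin{equation}\label{eta-eps}
\eta\le c_0\delta+c_1\varepsilon .
\end{equation}
It is well known that there is no converse; cf.\ \cite[Example 1]{LCK}. For $r=1$ and $\bA(t)=\operatorname{diag}(\sigma,t)$ with a small $\sigma>0$, we have $\eta\le\sigma$. Yet the integrator of \cite{CL}, started at $\bA(0)$, never moves and has error $T$ at time $T$. The same happens for Euler steps with $h<\sigma$ followed by a truncated singular value decomposition.

We will use the following result, in which ${}^+$ denotes the pseudoinverse.

\begin{theorem}[{Approximation from sketches, \cite[Theorem 4.3]{TYUC}}]\label{thm:tropp}
Let $4r+3\le n$, and let $\bOm\in\R^{n\times(2r+1)}$ and $\bPsi\in\R^{(4r+3)\times n}$ have independent standard normal entries. For a fixed $\bZ\in\R^{n\times n}$, let $\mathbf Q$ be the orthonormal factor of a thin QR factorization of $\bZ\bOm$, and let $\widehat\bZ=\mathbf Q(\bPsi\mathbf Q)^+\bPsi\bZ$. Then
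\[
\E\|\widehat\bZ-\bZ\|^2\le4\min_{\operatorname{rank}\bX\le r}\|\bZ-\bX\|^2 .
\]
\end{theorem}

For $\bZ\in\cV$ we call $\cS\bZ=(\bZ\bOm,\bPsi\bZ)$ the \emph{sketch} of $\bZ$. It is linear in $\bZ$ and consists of $6r+4$ matrix-vector products. The \emph{reconstruction} $\cR\cS\bZ$ is a nearest point in $\cM_r$ to the (skew-)symmetric part $\widetilde\bZ=\frac12(\widehat\bZ\pm\widehat\bZ^\top)$. Since $\widetilde\bZ$ is available in factorized form with rank at most $4r+2$, this point is computed in $O(nr^2)$ operations from a small eigenvalue or real Schur decomposition. We have $\|\widetilde\bZ-\bZ\|\le\|\widehat\bZ-\bZ\|$, and so
\[
\|\cR\cS\bZ-\bZ\|\le\dist(\widetilde\bZ,\cM_r)+\|\widetilde\bZ-\bZ\|\le\dist(\bZ,\cM_r)+2\|\widehat\bZ-\bZ\| .
\]
Theorem~\ref{thm:tropp} thus yields, with $q=2$ and $\kappa=5$,
\begin{equation}\label{quasi}
\|\cR\cS\bZ-\bZ\|_{L^q}\le\kappa\,\dist(\bZ,\cM_r)\qquad\text{for every fixed }\bZ\in\cV .
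\end{equation}

\section{Symmetric and skew-symmetric matrices: a quasi-optimal structure-preserving integrator}\label{sec:mat}

\subsection{The multilevel integrator}

Let $N=2^M$ and $h=T/N$. On level $m=0,\dots,M$ we use the step size $h_m=2^{-m}T$ and the intervals $I_{mj}=[jh_m,(j+1)h_m)$ for $0\le j<2^m$. Each level has its own copy $(\cS_m,\cR_m)$ of $(\cS,\cR)$, which stays fixed in time. In each $I_{mj}$ we draw a uniformly distributed point $\xi_{mj}$. All these random objects are independent.

Given a function $\bX:[0,T]\to\cV$, we approximate $\bF(t,\bX(t))$ on $I_{mj}$ by a function $\pi_m[\bX](t)$ according to one of two rules.
\begin{itemize}
\item[(P)] \emph{Polynomial rule.} Fix $p\ge1$ and nodes $0\le\zeta_1<\dots<\zeta_p<1$, with Lebesgue constant $\Lambda$ on $[0,1]$. Then $\pi_m[\bX]$ is the polynomial of degree less than $p$ that interpolates $\bF(t,\bX(t))$ at the points $(j+\zeta_i)h_m$.
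\item[(F)] \emph{Frozen rule.} Put $\pi_m[\bX](t)=\bF(t,\bX(jh_m))$, and set $p=1$, $\zeta_1=0$ and $\Lambda=1$.
\end{itemize}
Rule (P) gives a fully discrete method. Rule (F) corresponds to the setting of \cite{CL}: no smoothness in $t$ is required, and the integrals over a step are taken to be exact. In both cases we set
\[
\cQ_m[\bX](t)=\int_0^t\pi_m[\bX](\tau)\,d\tau
+h_m\sum_{j:\,(j+1)h_m\le t}\Bigl(\bF(\xi_{mj},\bX(\xi_{mj}))-\pi_m[\bX](\xi_{mj})\Bigr).
\]
Starting from the constant function $\bY^{(-1)}(t)=\bY_0\in\cM_r$, we define for $m=0,\dots,M$
\begin{equation}\label{method}
\bZ_m(t)=\bY_0+\cQ_m[\bY^{(m-1)}](t),\qquad \bY^{(m)}(t)=\cR_m\cS_m\bZ_m(t).
\end{equation}
The numerical solution is $\bY(t)=\bY^{(M)}(t)$. By construction, every $\bY^{(m)}(t)$ is (skew-)symmetric and of rank at most $r$.

The matrices $\bZ_m(t)$ are never formed. Since $\cS_m$ is linear, it suffices to advance the sketches $z_m(t)=\cS_m\bZ_m(t)$. We set $z_m(0)=\cS_m\bY_0$ for all $m$ and call $\textsc{Step}(0,0)$.

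\medskip
\begin{algorithm}[H]
\caption{$\textsc{Step}(m,j)$: one time step on level $m$}\label{alg}
\KwData{$I_{mj}=[a,b)$, the sketch $z_m(a)$ and, if $m>0$, the function $z_{m-1}$ on $[a,b)$}
\KwResult{$z_m(b),\dots,z_M(b)$, and $\bY(kh)$ in factorized form for $a<kh\le b$}
Draw $\xi=\xi_{mj}$. For $\tau=a+\zeta_ih_m$ and $\tau=\xi$, compute $\bY^{(m-1)}(\tau)=\cR_{m-1}z_{m-1}(\tau)$, or take $\bY_0$ if $m=0$\;
Form $f=\cS_m\bF(\xi,\bY^{(m-1)}(\xi))$ and the function $\varphi=\cS_m\pi_m[\bY^{(m-1)}]$ on $[a,b)$\;
Set $z_m(t)=z_m(a)+\int_a^t\varphi$ for $a\le t<b$, and $z_m(b)=z_m(a)+\int_a^b\varphi+h_m(f-\varphi(\xi))$\;
If $m<M$, call $\textsc{Step}(m+1,2j)$ and then $\textsc{Step}(m+1,2j+1)$. Otherwise output $\bY(b)=\cR_Mz_M(b)$\;
\end{algorithm}
\medskip

There are $2N-1$ steps in total. With rule (P), the method evaluates $\bF$ at $(p+1)(2N-1)$ matrices in $\cM_r$. For fixed $p$, each evaluation takes $6r+4$ products of $\bF$ with vectors and $O(nr^2)$ further operations. A level keeps only its test matrices and the $O(p)$ sketches of its current step, so the storage is $O(pnr(M+1))$.

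\subsection{Exactness property}

The exactness property holds without the invertibility condition of \cite[Theorem 3]{CL}, and without a rank condition at intermediate times.

\begin{theorem}[Exactness property]\label{thm:exact}
Let $\bF(t,\bY)=\dot\bA(t)$ and $\bY_0=\bA(0)$, and use rule {\rm(F)}. If $\bA(t)\in\cM_r$ at a given time $t$, then $\bY(t)=\bA(t)$ almost surely.
\end{theorem}

\begin{proof}
Here $\pi_M[\bX]=\dot\bA$ for every $\bX$, so $\bZ_M(t)=\bA(t)$. The claim follows from \eqref{quasi}.
\end{proof}

\subsection{Quasi-optimality and robustness to small singular values}

\begin{theorem}[Quasi-optimal error bound]\label{thm:mat}
Let $\bA(t)$ solve \eqref{ode}, let $4r+3\le n$, and let $\eta$ be given by \eqref{eta}. Assume:
\begin{enumerate}
\item $\|\bF(t,\bX)-\bF(t,\widetilde\bX)\|\le L\|\bX-\widetilde\bX\|$ and $\|\dot\bA(t)\|\le B$ for all $\bX,\widetilde\bX\in\cV$ and $0\le t\le T$.
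\item $\|\bY_0-\bA_0\|\le\delta$.
\item If rule {\rm(P)} is used, then $\bA\in C^{p+1}([0,T],\cV)$.
\end{enumerate}
Put $D=\max_t\|\bA^{(p+1)}(t)\|/p!$ for rule {\rm(P)} and $D=LB$ for rule {\rm(F)}. Then, for every $M\ge0$ and $0\le t\le T$,
\[
\bigl(\E\|\bY(t)-\bA(t)\|^2\bigr)^{1/2}\le c_0\delta+c_1\eta+c_2h^{p+1/2}.
\]
The constants $c_0,c_1$ depend only on $LT$ and $\Lambda$, and $c_2$ depends only on $L,B,D,T,p,\Lambda$; see \eqref{constants}. None of them depends on $n$, on $r$ or on singular values.
\end{theorem}

\begin{remark}
Under the hypotheses of \cite[Theorem 4]{CL} alone, rule (F) and \eqref{eta-eps} give the error $O(\delta+\varepsilon+h^{3/2})$. For higher order, only the exact solution needs to be smooth. It is also enough that $\bF$ be Lipschitz-continuous on a ball about the origin that contains the solution. One then composes $\bF$ with the radial projection onto this ball, which is non-expansive and preserves $\cM_r$.
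\end{remark}

The proof uses only property \eqref{quasi} of the sketch. In view of the tensor case, we carry it out for general $q\ge2$ and $\kappa$. We will need that a real random variable $X$ satisfies
\begin{equation}\label{moment}
\Prob(X>u)\le\e^{-u^2/2}\ \text{ for all }u>0\quad\Longrightarrow\quad\|X_+\|_{L^q}\le\sqrt q\qquad(q\ge2).
\end{equation}
Indeed, integrating the tail gives $\E X_+^q\le2^{q/2}\Gamma(q/2+1)\le q^{q/2}$. For $t\ge0$ we introduce the non-decreasing error functions
\[
e_m(t)=\sup_{0\le\tau\le\min(t,T)}\|\bY^{(m)}(\tau)-\bA(\tau)\|_{L^q},
\]
and note that $e_{-1}\le\delta+BT$.

\begin{lemma}[Quadrature error]\label{lem:cons}
For $0\le t\le T$,
\[
\|\bA_0+\cQ_m[\bA](t)-\bA(t)\|_{L^q}\le3\sqrt{qT}\,D\,h_m^{p+1/2}.
\]
\end{lemma}

\begin{proof}
The residual $\rho=\dot\bA-\pi_m[\bA]$ satisfies $\|\rho(\tau)\|\le Dh_m^p$. For rule (P) this is the interpolation error bound, and for rule (F) it follows from condition 1. With $J=\lfloor t/h_m\rfloor$, the quantity to be estimated equals
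\[
\Sigma-\int_{Jh_m}^t\rho,\qquad\text{where}\quad\Sigma=\sum_{j<J}\Bigl(h_m\rho(\xi_{mj})-\int_{I_{mj}}\rho\Bigr).
\]
Let $v=\sqrt T\,Dh_m^{p+1/2}$. The integral over $[Jh_m,t]$ has norm at most $Dh_m^{p+1}\le v$. The terms of $\Sigma$ are independent and have mean zero, so $\E\|\Sigma\|^2\le JD^2h_m^{2p+2}\le v^2$. Changing one $\xi_{mj}$ changes $\|\Sigma\|$ by at most $2Dh_m^{p+1}$. The bounded differences inequality \cite[Theorem 6.2]{BLM} therefore gives $\Prob(\|\Sigma\|>v+uv)\le\e^{-u^2/2}$. By \eqref{moment}, $\|\Sigma\|_{L^q}\le(1+\sqrt q)v$. Finally, $2+\sqrt q\le3\sqrt q$.
\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
For $0\le t\le T$,
\[
\|\cQ_m[\bY^{(m-1)}](t)-\cQ_m[\bA](t)\|_{L^q}\le(1+2\Lambda)L\int_0^te_{m-1}(\tau+h_m)\,d\tau .
\]
\end{lemma}

\begin{proof}
Let $w_j=e_{m-1}((j+1)h_m)$. For fixed $\tau\in I_{mj}$, the Lipschitz condition and Minkowski's inequality give
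\begin{equation}\label{lip}
\begin{aligned}
\|\pi_m[\bY^{(m-1)}](\tau)-\pi_m[\bA](\tau)\|_{L^q}&\le\Lambda Lw_j,\\
\|\bF(\tau,\bY^{(m-1)}(\tau))-\bF(\tau,\bA(\tau))\|_{L^q}&\le Lw_j .
\end{aligned}
\end{equation}
The random function $\bY^{(m-1)}$ is determined by the levels below $m$ and is therefore independent of $\xi_{mj}$. Hence \eqref{lip} also holds with $\tau=\xi_{mj}$, and the $j$th term of the sum in $\cQ_m$ contributes at most $h_m(1+\Lambda)Lw_j$. We add the contribution of the integral in $\cQ_m$ and use $w_j\le e_{m-1}(\tau+h_m)$ for $\tau\in I_{mj}$.
\end{proof}

The next lemma shows that the low-rank error enters once per level, however many time steps the level has.

\begin{lemma}[Error recursion]\label{lem:rec}
For $m=0,\dots,M$ and all $t\ge0$,
\begin{equation}\label{rec}
e_m(t)\le a_m+\lambda\int_0^te_{m-1}(\tau+h_m)\,d\tau,
\end{equation}
where $\lambda=(1+\kappa)(1+2\Lambda)L$ and $a_m=\kappa\eta+(1+\kappa)\bigl(\delta+3\sqrt{qT}\,Dh_m^{p+1/2}\bigr)$.
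\end{lemma}

\begin{proof}
Let $t\le T$. The matrix $\bZ_m(t)$ depends only on the sketches of the levels below $m$ and on the random points of the levels up to $m$. It is thus independent of $(\cS_m,\cR_m)$, and we may apply \eqref{quasi} conditionally on $\bZ_m(t)$. Since $\dist(\bZ_m(t),\cM_r)\le\eta+\|\bZ_m(t)-\bA(t)\|$, we obtain
\begin{equation}\label{once}
\|\bY^{(m)}(t)-\bA(t)\|_{L^q}\le\kappa\eta+(1+\kappa)\|\bZ_m(t)-\bA(t)\|_{L^q}.
\end{equation}
We write
\[
\bZ_m-\bA=(\bY_0-\bA_0)+\bigl(\bA_0+\cQ_m[\bA]-\bA\bigr)+\bigl(\cQ_m[\bY^{(m-1)}]-\cQ_m[\bA]\bigr)
\]
and insert Lemmas~\ref{lem:cons} and~\ref{lem:stab}. This bounds \eqref{once} by the right-hand side of \eqref{rec}. That side is non-decreasing in $t$, so \eqref{rec} follows for all $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mat}]
For $b\ge0$ we have
\[
\int_0^t\frac{(\tau+h_m+b)^j}{j!}\,d\tau\le\frac{(t+h_m+b)^{j+1}}{(j+1)!} .
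\]
We iterate \eqref{rec} with this inequality. Since $T+h_0+\dots+h_M\le3T$, we find
\begin{equation}\label{sum}
e_M(T)\le\sum_{j=0}^M\frac{(3\lambda T)^j}{j!}\,a_{M-j}+\frac{(3\lambda T)^{M+1}}{(M+1)!}\,(\delta+BT).
\end{equation}
Let $\beta=p+\frac12$. In $a_{M-j}$ we insert $h_{M-j}^\beta=2^{j\beta}h^\beta$, and we multiply the term $BT$ by $2^{(M+1)\beta}(h/T)^\beta\ge1$. Summing the exponential series gives $e_M(T)\le c_0\delta+c_1\eta+c_2h^\beta$ with
\begin{equation}\label{constants}
c_0=(1+\kappa)\e^{3\lambda T},\qquad c_1=\kappa\,\e^{3\lambda T},\qquad
c_2=\bigl(3(1+\kappa)\sqrt{qT}\,D+BT^{1-\beta}\bigr)\e^{3\cdot2^\beta\lambda T}.
\end{equation}
The theorem is the case $q=2$, $\kappa=5$.
\end{proof}

\begin{remark}
Coarse levels may use smaller ranks; in \eqref{sum}, the term $a_m$ then contains the best approximation error for the rank of level $m$. Suppose that this error is at most $ck^{-\alpha}$ for every rank $k\ge1$, and use rank $\lceil2^{-j}r\rceil$ on level $M-j$. Then \eqref{sum} gives the error $O(\delta+r^{-\alpha}+h^{p+1/2})$, and the storage drops to $O(pn(r+\log N))$.
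\end{remark}

\section{Symmetric and anti-symmetric tensors: a quasi-optimal structure-preserving integrator}\label{sec:ten}

Now let $\cV$ be the space of symmetric, or of anti-symmetric, tensors of order $d\ge2$ in $\C^{n\times\dots\times n}$ or $\R^{n\times\dots\times n}$. We write $\Sym$ for (anti-)symmetrization, which is an orthogonal projection, $\times_i$ for the product in mode $i$, and $\Mat_i$ for the $i$th matricization. For $1\le r\le n$, the set $\cM_r$ consists of the Tucker tensors
\[
Y=C\bigtimes_{i=1}^d\bU,
\]
where the $r\times\dots\times r$ core $C$ is (anti-)symmetric and the $n\times r$ matrix $\bU$ has orthonormal columns. The core need not have full rank. We consider $\dot A=F(t,A)$ with continuous $F:[0,T]\times\cV\to\cV$, and define $\eta$ as in \eqref{eta}.

\subsection{The multilevel Tucker integrator}

We keep Algorithm~\ref{alg} and change only $\cS$ and $\cR$. As in \cite{SGLTU,HINRS}, one part of the sketch determines the basis and another the core. A Kronecker structure avoids test matrices with $n^{d-1}$ rows.

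Let $q\ge2$ and let $s\ge8(r+q)$ be an integer. Draw matrices
\[
\bPhi_2,\dots,\bPhi_d,\ \bPsi_1,\dots,\bPsi_d\in\R^{s\times n},\qquad\bGa\in\R^{s\times s^{d-1}},
\]
whose entries are independent and normally distributed with mean $0$ and variance $1/s$. The sketch of $Z$ is $\cS Z=(\bK(Z),W(Z))$, where
\[
\bK(Z)=\Mat_1\Bigl(Z\bigtimes_{i=2}^d\bPhi_i\Bigr)\bGa^\top,\qquad W(Z)=Z\bigtimes_{i=1}^d\bPsi_i .
\]

\begin{algorithm}[H]
\caption{The (anti-)symmetric reconstruction $\cR$}\label{alg:ten}
\KwData{an $n\times s$ matrix $\bK$ and an $s\times\dots\times s$ tensor $W$}
\KwResult{$\cR(\bK,W)=C\bigtimes_{i=1}^d\bU\in\cM_r$}
Let the columns of $\bU$ be $r$ leading left singular vectors of $\bK$\;
Set $C=\Sym\bigl(W\bigtimes_{i=1}^d(\bPsi_i\bU)^+\bigr)$\;
\end{algorithm}
\medskip

Sketching $F(t,Y)$ requires contractions with slim matrices in $d-1$ and in $d$ modes, like the two substeps of the integrator in \cite{CL}. A sketch has $ns+s^d$ entries. For fixed $d$ and $q$ we can take $s=O(r)$, so this is a constant multiple of the size of a Tucker tensor of rank $r$. The multiple grows exponentially with $d$, however, and $W$ does not share the symmetry of the core.

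\subsection{Exactness and quasi-optimality}

\begin{theorem}[Quasi-optimal error bound]\label{thm:ten}
Let conditions 1--3 of Theorem~\ref{thm:mat} hold for the tensor differential equation, and let $q\ge2$ and $s\ge8(r+q)$. Then the multilevel Tucker integrator gives $Y(t)\in\cM_r$ with
\[
\|Y(t)-A(t)\|_{L^q}\le c_0\delta+c_1\eta+c_2\sqrt q\,h^{p+1/2},\qquad0\le t\le T .
\]
Moreover, with probability at least $1-N\e^{-q}$,
\[
\max_{1\le k\le N}\|Y(kh)-A(kh)\|\le\e\,\bigl(c_0\delta+c_1\eta+c_2\sqrt q\,h^{p+1/2}\bigr).
\]
The constants depend only on $d$ and on the quantities listed in Theorem~\ref{thm:mat}. They are independent of $n,r,s,q$ and of the singular values of all matricizations. The exactness property of Theorem~\ref{thm:exact} holds as well.
\end{theorem}

Thus a sketch size $s=O(r+\log(N/\alpha))$ gives a bound at all grid points with failure probability at most $\alpha$. This includes matrices as the case $d=2$.

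To prove the theorem we need to verify \eqref{quasi}. We use three standard facts about an $s\times k$ matrix $\mathbf N$ with independent standard normal entries. For $u>0$ and a 1-Lipschitz function $\phi$,
\begin{align}
\Prob\bigl(\phi(\mathbf N)>\E\phi(\mathbf N)+u\bigr)&\le\e^{-u^2/2},\label{G1}\\
\Prob\bigl(\smin(\mathbf N)<\sqrt s-\sqrt k-u\bigr)&\le\e^{-u^2/2}&&(k\le s),\label{G2}\\
\Prob\bigl(\smin(\mathbf N)^{-1}>u\bigr)&\le\Bigl(\frac{\e\sqrt s}{(s-k+1)u}\Bigr)^{s-k+1}&&(2\le k\le s).\label{G3}
\end{align}
See \cite[Theorem 5.6]{BLM}, \cite[Theorem II.13]{DS} and \cite[Proposition A.3]{HMT}, respectively. We set
\[
\theta=\sqrt{(r+q)/s},\qquad\gamma=(1+2\theta)(1+10\theta)\le8 .
\]

\begin{lemma}\label{lem:gauss}
Let $\bG$ be a real matrix with $s$ rows and independent centred normal entries of variance $1/s$. For every fixed complex matrix $\bX$, and every fixed complex matrix $\bV$ with $r$ orthonormal columns,
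\[
\|\bG\bX\|_{L^{2q}}\le(1+2\theta)\|\bX\|,\qquad\|\smin(\bG\bV)^{-1}\|_{L^{2q}}\le1+10\theta .
\]
\end{lemma}

\begin{proof}
We have $\E\|\bG\bX\|^2=\|\bX\|^2$, and $\|\bG\bX\|$ is a function of $\sqrt s\,\bG$ with Lipschitz constant at most $\|\bX\|/\sqrt s$. By \eqref{G1} and \eqref{moment}, its $L^{2q}$ norm is at most $(1+\sqrt{2q/s})\|\bX\|$. This gives the first bound.

The real and imaginary parts of the columns of $\bV$ span a real space of dimension at most $2r$. If $\widetilde\bV$ is a real orthonormal basis of this space, then $\smin(\bG\bV)\ge\smin(\bG\widetilde\bV)$. The matrix $\sqrt s\,\bG\widetilde\bV$ is standard normal, and appending columns does not increase its smallest singular value. It therefore suffices to consider $\sigma=\smin(\mathbf N)/\sqrt s$ with $k=2r$.

The exponent $a=s-2r+1$ is at least $3s/4$ and at least $8q$. By \eqref{G3}, $\Prob(\sigma^{-1}>\frac{4\e}3u)\le u^{-a}$, and hence
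\[
\|\sigma^{-1}\|_{L^{4q}}\le\frac{4\e}3\Bigl(\frac a{a-4q}\Bigr)^{1/(4q)}\le\frac{4\e}3\,2^{1/8}<4 .
\]
By \eqref{G2} and \eqref{moment}, $\|(1-\sigma)_+\|_{L^{4q}}\le(\sqrt{2r}+\sqrt{4q})/\sqrt s\le\sqrt6\,\theta$. Since $\sigma^{-1}\le1+(1-\sigma)_+\,\sigma^{-1}$, the Cauchy--Schwarz inequality yields $\|\sigma^{-1}\|_{L^{2q}}\le1+4\sqrt6\,\theta\le1+10\theta$.
\end{proof}

\begin{lemma}[Basis error]\label{lem:basis}
Let $Z\in\cV$ be fixed, let $\bU$ be computed from $\bK(Z)$, and put $\bP=\bU\bU^*$. Then $R=Z-Z\bigtimes_{i=1}^d\bP$ satisfies
\[
\|R\|_{L^q}\le\bigl(1+2\sqrt d\,\gamma^d\bigr)\dist(Z,\cM_r).
\]
\end{lemma}

\begin{proof}
Let $X$ be a nearest point to $Z$ in the closed set $\cM_r$, with basis matrix $\bU_X$. Put $\Delta=Z-X$ and $X'=X\times_1(\bI-\bP)$. The matrix $\bK(X)$ has rank at most $r$, and $\bP\bK(Z)$ is a best rank-$r$ approximation to $\bK(Z)$. Therefore $\|(\bI-\bP)\bK(Z)\|\le\|\bK(\Delta)\|$, and so
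\begin{equation}\label{up}
\|(\bI-\bP)\bK(X)\|\le2\|\bK(\Delta)\| .
\end{equation}

We next bound the left-hand side from below. The matrix $\mathbf T=\Mat_1(X\bigtimes_{i=2}^d\bPhi_i)$ has rank at most $r$. Choose $\bV$, depending only on $\mathbf T$, with $r$ orthonormal columns whose span contains the range of $\mathbf T^\top$. The columns of $((\bI-\bP)\mathbf T)^\top$ lie in this span. For $i\ge2$, the mode-$i$ fibres of $X'$ lie in the range of $\bU_X$, and they remain there after multiplications in other modes. Consequently, for every realization,
\begin{align*}
\|(\bI-\bP)\bK(X)\|&\ge\smin(\bGa\bV)\,\Bigl\|X'\bigtimes_{i=2}^d\bPhi_i\Bigr\|\ge\omega\,\|X'\|,\\
\text{where}\quad\omega&=\smin(\bGa\bV)\prod_{i=2}^d\smin(\bPhi_i\bU_X).
\end{align*}
We apply Lemma~\ref{lem:gauss} first to $\bGa$, conditionally on the $\bPhi_i$, and then to the $\bPhi_i$ one after the other. This gives
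\[
\|\omega^{-1}\|_{L^{2q}}\le(1+10\theta)^d,\qquad\|\bK(\Delta)\|_{L^{2q}}\le(1+2\theta)^d\|\Delta\| .
\]
With \eqref{up} and the Cauchy--Schwarz inequality we obtain $\|X'\|_{L^q}\le2\gamma^d\|\Delta\|$.

Multiplications by $\bP$ in different modes are commuting orthogonal projections. Together with the (anti-)symmetry of $X$, this yields
\[
\Bigl\|X-X\bigtimes_{i=1}^d\bP\Bigr\|^2\le\sum_{i=1}^d\|X\times_i(\bI-\bP)\|^2=d\,\|X'\|^2 .
\]
Hence $\|R\|\le\|\Delta\|+\sqrt d\,\|X'\|$, and the result follows.
\end{proof}

\begin{lemma}[Reconstruction error]\label{lem:ten}
Algorithm~\ref{alg:ten} satisfies \eqref{quasi} with $\kappa=(1+\gamma^d)(1+2\sqrt d\,\gamma^d)$.
\end{lemma}

\begin{proof}
The matrices $\bPsi_i$ are independent of $\bU$ and $R$. In particular, $\bPsi_i\bU$ has full column rank almost surely, so that $\bPi_i=\bU(\bPsi_i\bU)^+\bPsi_i$ satisfies $\bPi_i\bP=\bP$. Multiplication by the same matrix in all modes commutes with $\Sym$, and hence $\cR\cS Z=\Sym(Z\bigtimes_{i=1}^d\bPi_i)$. Inserting $Z=Z\bigtimes_{i=1}^d\bP+R$ and using $\Sym Z=Z$, we find
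\[
\cR\cS Z-Z=\Sym\Bigl(R\bigtimes_{i=1}^d\bPi_i-R\Bigr).
\]
Therefore
\[
\|\cR\cS Z-Z\|\le\|R\|+\|W(R)\|\prod_{i=1}^d\smin(\bPsi_i\bU)^{-1}.
\]
Conditionally on $\bU$, the last term has $L^q$ norm at most $\gamma^d\|R\|$, by Lemma~\ref{lem:gauss} and the Cauchy--Schwarz inequality. Lemma~\ref{lem:basis} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
Since $\gamma\le8$, Lemma~\ref{lem:ten} gives \eqref{quasi} with a constant depending only on $d$. The proofs in Section~\ref{sec:mat} use only \eqref{quasi} and the Euclidean structure of $\cV$. They give the exactness property and the $L^q$ bound, where we extract the factor $\sqrt q$ from $c_2$ in \eqref{constants}. By Markov's inequality, the error at one grid point exceeds $\e$ times this bound with probability at most $\e^{-q}$. A union bound over the $N$ grid points concludes the proof.
\end{proof}

\begin{remark}
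Since $\gamma\le\e^{12\theta}$, we have $\kappa=O(\sqrt d)$ if also $s\ge d^2(r+q)$. The error bounds remain valid without any symmetry. For general matrices, one omits the symmetrization in Section~\ref{sec:recap}. For general Tucker tensors, one omits $\Sym$, uses a separate basis sketch for each mode, and applies the estimate for $X'$ in each mode.
\end{remark}

\section{Stiff problems: error bounds independent of the one-body operator}\label{sec:stiff}

Large Lipschitz constants are not covered by the analysis in \cite{CL}. For stiff matrix equations, error bounds have been obtained for Lie--Trotter and Strang splittings \cite{OPW,SG} and for a first-order implicit method \cite{HY}. We consider tensor equations with
\[
F(t,Y)=\cL Y+G(t,Y),\qquad\cL Y=\sum_{i=1}^dY\times_i\bH,
\]
where $\bH$ may have arbitrarily large norm. The flow $\e^{t\cL}Y=Y\bigtimes_{i=1}^d\e^{t\bH}$ preserves $\cM_r$. The sketch of $\e^{t\cL}Z$ is the sketch of $Z$ with test matrices $\bPhi_i\e^{t\bH}$ and $\bPsi_i\e^{t\bH}$. We assume that such products of $\e^{t\bH}$ with slim matrices can be computed.

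\subsection{The exponential multilevel integrators}

If $\bH$ is skew-Hermitian (\emph{Schr\"odinger case}), we apply the integrator of Section~\ref{sec:ten} to the vector field $\widetilde F(t,Y)=\e^{-t\cL}G(t,\e^{t\cL}Y)$ and multiply the result by $\e^{t\cL}$.

If $\bH$ is Hermitian and negative semi-definite (\emph{parabolic case}), let $M\ge1$ and $\nu=pM$. We replace $\e^{u\cL}$ by a piecewise polynomial $\cE(u)$. For $0\le u\le2^{-\nu}T$ we put $\cE(u)=0$. On each interval $(a,2a]$ with $a=2^{-l}T$ and $1\le l\le\nu$, we let $\cE$ interpolate $u\mapsto\e^{u\cL}$ at the $\nu$ Chebyshev points. With $\pi_m$ formed from $G$ by rule (P) and with $Y^{(-1)}(t)=\e^{t\cL}Y_0$, we replace \eqref{method} by
\[
Z_m(t)=\e^{t\cL}Y_0+\int_0^t\cE(t-\tau)\,\pi_m[Y^{(m-1)}](\tau)\,d\tau,\qquad Y^{(m)}(t)=\cR_m\cS_mZ_m(t).
\]

The parabolic method uses $O(N)$ values of $G$. Each value is sketched $\nu^2$ times, by $\cS_m\e^{u\cL}$ for every Chebyshev point $u$. The sketch of the integral is a linear combination of these sketches with scalar weights. On the uniform grids these combinations are discrete convolutions, so the fast Fourier transform evaluates them in $O(N\log^3N)$ operations on sketches. In this variant the sketches of a whole level are stored.

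\subsection{Robustness to stiffness}

\begin{theorem}[Quasi-optimal error bound, stiff case]\label{thm:stiff}
Let $G:[0,T]\times\cV\to\cV$ be continuous and have Lipschitz constant $L$ in its second argument. Let $g(t)=G(t,A(t))$ satisfy $\|g(t)\|\le B$, and let $g\in C^p$ if rule {\rm(P)} is used. Let $\|Y_0-A_0\|\le\delta$, $q\ge2$ and $s\ge8(r+q)$.
\begin{enumerate}
\item In the Schr\"odinger case, the error bounds of Theorem~\ref{thm:ten} hold with $D=LB$ for rule {\rm(F)} and $D=\max_t\|(\frac d{dt}-\cL)^pg(t)\|/p!$ for rule {\rm(P)}.
\item In the parabolic case, with $D=\max_t\|g^{(p)}(t)\|/p!$,
\[
\|Y(t)-A(t)\|_{L^q}\le c_0\delta+c_1\eta+c_2h^p,\qquad0\le t\le T .
\]
\end{enumerate}
In both cases the constants depend only on $L,B,D,T,p,\Lambda,d$, and not otherwise on $\bH$.
\end{theorem}

\begin{proof}
In the Schr\"odinger case, $\e^{t\cL}$ is an isometry that maps $\cM_r$ onto itself. The function $\e^{-t\cL}A(t)$ solves the equation with vector field $\widetilde F$, has derivative $\e^{-t\cL}g(t)$, and has the same $\eta$ as $A(t)$. Since $\widetilde F$ has Lipschitz constant $L$, Theorem~\ref{thm:ten} applies.

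In the parabolic case, $\cL$ is Hermitian and negative semi-definite. For $x\ge0$ and $u\ge a$ we have $|\partial_u^\nu\e^{-ux}|=x^\nu\e^{-ux}\le\nu!/a^\nu$. The Chebyshev interpolation error on $(a,2a]$ is thus at most $2(a/4)^\nu a^{-\nu}\le2^{-\nu}=(h/T)^p$, uniformly in $x$. Diagonalizing $\cL$ gives, in the operator norm,
\[
\|\cE(u)\|\le2,\qquad\int_0^T\|\cE(u)-\e^{u\cL}\|\,du\le2T(h/T)^p .
\]
By the variation-of-constants formula,
\begin{align*}
Z_m(t)-A(t)={}&\e^{t\cL}(Y_0-A_0)+\int_0^t\cE(t-\tau)\bigl(\pi_m[Y^{(m-1)}]-\pi_m[A]\bigr)(\tau)\,d\tau\\
&+\int_0^t\cE(t-\tau)\bigl(\pi_m[A]-g\bigr)(\tau)\,d\tau+\int_0^t\bigl(\cE(t-\tau)-\e^{(t-\tau)\cL}\bigr)g(\tau)\,d\tau .
\end{align*}
Using \eqref{lip} and the interpolation error bound, we find
\[
\|Z_m(t)-A(t)\|_{L^q}\le\delta+2\Lambda L\int_0^te_{m-1}(\tau+h_m)\,d\tau+2TDh_m^p+2TB(h/T)^p .
\]
Again $Z_m(t)$ is independent of $(\cS_m,\cR_m)$, so \eqref{once} holds. We obtain \eqref{rec} with the same $\lambda$ and with $a_m=\kappa\eta+(1+\kappa)\bigl(\delta+2T(D+BT^{-p})h_m^p\bigr)$. Since $e_{-1}\le\delta+BT$, the summation \eqref{sum} with $\beta=p$ gives the result.
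\end{proof}

\section{Lower bounds}\label{sec:low}

By its definition, $\eta$ is a lower bound for the maximal error of every approximation with values in $\cM_r$. We now show that the other two terms in \eqref{new} are necessary too, and that randomization cannot be avoided. Throughout this section, $T=1$ and $d\le r\le n$.

\subsection{Optimality of the order}

The following statement adapts Bakhvalov's lower bound for quadrature \cite{Ba}. Since rule (P) uses $J=O(1/h)$ evaluations, it matches the bounds of Theorems~\ref{thm:mat} and~\ref{thm:ten} for $q=2$.

\begin{theorem}[Optimal order]
Let $\delta\ge0$ and $p\ge1$. Consider any method, possibly randomized and adaptive, that uses $Y_0$ and at most $J\ge1$ values of $F$. There is a problem with $L=\eta=0$, $\|\dot A\|\le1$, $\|A^{(p+1)}\|\le1$ and $\|Y_0-A_0\|=\delta$ for which its output satisfies
\[
\E\|Y(1)-A(1)\|^2\ge\delta^2+c\,J^{-2p-1},
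\]
where $c>0$ depends only on $p$.
\end{theorem}

\begin{proof}
Fix $X\in\cM_r$ of norm one, and a smooth function $\phi\ge0$, $\phi\not\equiv0$, supported in $(0,1)$ with $|\phi|,|\phi^{(p)}|\le1$. For independent uniform signs $\sigma_0,\dots,\sigma_{2J}$, let $Y_0=0$, $A_0=\sigma_0\delta X$ and
\[
F(t,Y)=(2J)^{-p}\sum_{j=1}^{2J}\sigma_j\,\phi(2Jt-j+1)\,X .
\]
Each of these problems has the stated properties. Fix the internal randomness of the method, and reveal to it the sign of each subinterval in which it evaluates $F$. Conditionally on this information, its output is fixed, while $\sigma_0$ and at least $J$ further signs remain independent and uniform. The conditional variance of $A(1)$ is thus at least $\delta^2+J(2J)^{-2p-2}(\int\phi)^2$. This bounds the mean square error from below on average over the signs, and hence for at least one choice of signs.
\end{proof}

\subsection{Necessity of randomization}

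We say that a method \emph{uses $J$ test vectors} if it accesses $F$ only through contractions $F(t,Y)\times_iv^*$ with at most $J$ different vectors $v$. The vectors may be chosen adaptively, and the number of arguments $(t,Y)$ is unrestricted. For matrices these contractions are matrix-vector products. The integrator of \cite{CL} uses $(N+1)r$ test vectors. For ours, the number is also independent of $n$.

\begin{theorem}[No deterministic analogue]\label{thm:det}
Let a deterministic method use $J$ test vectors, and let $n\ge J+d$. There is a problem with constant $F$ of norm one and with $\delta=\eta=0$ for which $\|Y(1)-A(1)\|\ge1$.
\end{theorem}

\begin{proof}
Run the method with $F=0$ and $A_0=Y_0=0$. Choose orthonormal vectors $w_1,\dots,w_d$ orthogonal to all test vectors of this run. Let $X\in\cM_r$ be the normalization of $\Sym(w_1\otimes\dots\otimes w_d)$. Every contraction of $X$ with one of these test vectors vanishes. The method therefore makes the same queries and returns the same output for $F=X$ and for $F=-X$. The exact solutions $\pm tX$ lie in $\cM_r$ and are at distance $2$ at time $1$.
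\end{proof}

Theorem~\ref{thm:det} does not concern methods that receive $F(t,Y)$ in factorized form, such as that of \cite{DSZ}. We also leave open whether \eqref{new} can be attained for all Lipschitz-continuous $F$ at the same cost but without the factor $\log(1/h)$ in the storage.

\end{document}
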